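\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Rotational local Maxwellians]{A short proof of the stability of rotational local Maxwellians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q20, 82C40; Secondary 37C83}
\keywords{Boltzmann equation, rotational local Maxwellian, specular reflection, billiard flow}

\begin{abstract}
Kim and Yun proved that rotational local Maxwellians are exponentially stable
solutions of the cutoff Boltzmann equation with specular reflection in a strictly
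convex, analytic, rotationally symmetric domain. We give a short, self-contained
proof, for which a $C^3$ boundary suffices. Since the billiard flow is symplectic,
the Jacobian of position with respect to initial velocity vanishes at most three
times on each free flight. Consequently the twice iterated Duhamel operator turns
weak convergence into uniform convergence, and decay follows from the energy
identity without any $L^2$ coercivity estimate.
\end{abstract}

\maketitle

\section{Introduction}

The distribution $F(t,x,v)$ of a dilute monatomic gas in a vessel
$\Omega\subset\R^3$ obeys the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),
\end{equation}
where
\begin{gather*}
Q(F_1,F_2)(v)=\int_{\R^3}\int_{\mathbb S^2}B(v-u,\omega)
\{F_1(v')F_2(u')-F_1(v)F_2(u)\}\,d\omega\,du,\\
v'=v-[(v-u)\cdot\omega]\omega,\qquad u'=u+[(v-u)\cdot\omega]\omega .
\end{gather*}
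We consider hard potentials with Grad's cutoff:
\[
B=|v-u|^\gamma q_0(\theta),\qquad 0\le\gamma\le1,\qquad
0\le q_0(\theta)\le C|\cos\theta|,\qquad \cos\theta=\frac{(u-v)\cdot\omega}{|u-v|},
\]
where $q_0$ is not almost everywhere zero. As $v'$ and $u'$ are even in $\omega$,
we may assume that $q_0$ depends only on $|\cos\theta|$. A specularly reflecting
wall with an axis of symmetry exerts no torque about that axis. The gas can then
rotate rigidly forever, with the \emph{rotational local Maxwellian} distribution
\begin{equation}\label{RLM}
\mu_\varpi(x,v)=(2\pi)^{-3/2}\exp\Big(-\frac{|v|^2}2+(\varpi\times x)\cdot v\Big),
\end{equation}
where $\varpi$ is parallel to the axis. Kim and Yun \cite{KY} showed that these
states are exponentially stable. The purpose of this paper is to simplify the
proof of their theorem.

Global solutions near a Maxwellian were first constructed by Ukai \cite{U} on the
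torus. The corresponding result for specular reflection in convex domains was
announced by Shizuta and Asano \cite{SA}. It was proved by Guo \cite{G} for
analytic domains, and by Kim and Lee \cite{KL} for $C^3$ domains. Certain
non-convex domains are treated in \cite{KL2,KKL}. The proofs in \cite{G,KY,KL}
follow Guo's $L^2$-$L^\infty$ framework, which has two difficult steps.

The first step is exponential decay in $L^2$. In \cite{G,KY,KL} it comes from a
contradiction argument that uses velocity averaging and has to exclude
concentration at the boundary. Constructive $L^2$ estimates, based on elliptic
systems and Korn inequalities, are given in \cite{BCMT,CK}.

The second step is the passage to $L^\infty$. Following Vidav \cite{V}, one
iterates Duhamel's formula and changes variables from the velocity $v$ to the
position $X(s;x,v)$ of a billiard trajectory. This requires control of
$\det\partial_vX$ after arbitrarily many reflections. Guo computes the Jacobian
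along nearly grazing trajectories and then uses analyticity; \cite{KY} quotes this
result. Kim and Lee compute the derivative of the billiard map in adapted frames.
They use its invertibility, and the fact that $\partial_vX$ is affine in $s$
between reflections, to obtain rank two. A third Duhamel iteration supplies the
missing rank.

Our proof rests on two observations. First, on a free flight
$\partial_vX=A_0+\tau A_1$, where $\tau$ is time, and $A_0^TA_1$ is symmetric
because the flow is symplectic. This forces $A_0+iA_1$ to be invertible, so the
polynomial $\det(A_0+\tau A_1)$ is not identically zero (Lemma \ref{jacobian}).
No derivative of the billiard map has to be computed. Second, we use the change of
variables without taking absolute values. It then shows that the twice iterated
Duhamel operator maps bounded, weakly null sequences to uniformly null ones
(Lemma \ref{compact}). Thus it is enough to know that solutions with vanishing
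dissipation tend to zero \emph{weakly}, which is elementary. The $L^2$ decay
theory is not needed, and neither are averaging lemmas, trace theorems, Korn
inequalities or the spectral gap of the collision operator.

The ingredients have a history. The symplectic nature of billiards is classical
\cite{T}. Lemma \ref{jacobian} is the billiard form of the fact that conjugate
points along a geodesic are isolated \cite{M}, and the matrix $A_0+iA_1$ is the
usual complex description of a Lagrangian plane \cite{A}. We do not know of an
earlier use of these facts in the present problem. The compactness of iterated
Duhamel terms is Vidav's idea. The scheme of arguing by contradiction and
identifying the limit is taken from \cite{G,KY}; see also \cite{HL} for the linear
Boltzmann equation. The only kinetic results that we quote are the textbook facts
\eqref{invariants} and \eqref{Lfacts} about the collision operator.

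The rest of this section formulates the problem and the theorem. Section 2
collects preliminary lemmas. Section 3 contains the weak convergence statement,
and Section 4 the linear decay in $L^\infty$. The nonlinear problem is solved in
Section 5, and the equilibria are classified in the Appendix.

\subsection{Domain and characteristics}
Let $\Omega=\{\xi<0\}$ be bounded and connected, with $\nabla\xi\neq0$ on
$\partial\Omega=\{\xi=0\}$ and outward normal $n=\nabla\xi/|\nabla\xi|$. Our
geometric assumption is
\begin{equation}\tag{$\mathcal A$}
\xi\in C^3,\qquad \nabla^2\xi\ge c_\xi I>0\ \text{ on }\bar\Omega,\qquad
(e_3\times x)\cdot n(x)=0\ \text{ on }\partial\Omega .
\end{equation}
Such a domain is convex. If a divergence-free field $b$ is tangent to
$\partial\Omega$, then
\begin{equation}\label{mean}
\int_\Omega b\,dx=\int_{\partial\Omega}x\,(b\cdot n)\,dS=0 .
\end{equation}
Taking $b=e_3\times x$ shows that the centroid of $\Omega$ lies on the axis. We
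place the origin at the centroid; this translation does not change
$\varpi\times x$ when $\varpi$ is parallel to $e_3$.

Put $R(x)v=v-2(n(x)\cdot v)n(x)$ and
$\gamma_0=\{(x,v)\in\partial\Omega\times\R^3:n(x)\cdot v=0\}$. Let $D$ be the
space $(\bar\Omega\times\R^3)\setminus\gamma_0$, in which $(x,v)$ is identified
with $(x,R(x)v)$ for $x\in\partial\Omega$. For $z=(x,v)\in D$ we write
\[
\Phi_sz=(X(s;x,v),V(s;x,v))
\]
for the state at time $s$ of a particle that starts at $z$, moves freely in
$\Omega$, and is reflected by $R$ at the wall. By Lemma \ref{flow}, this is
defined for all $s\in\R$.

\subsection{Boundary conditions and conservation laws}
The specular reflection condition is
\begin{equation}\label{BC}
F(t,x,v)=F(t,x,R(x)v),\qquad x\in\partial\Omega .
\end{equation}
It says that $F(t)$ is a function on $D$. Solutions of \eqref{BE}, \eqref{BC} are
understood in the usual mild sense: for almost every $z$ and all $t$,
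\begin{equation}\label{mild}
F(t,\Phi_tz)=F_0(z)+\int_0^tQ(F,F)(s,\Phi_sz)\,ds .
\end{equation}
Define
\begin{align*}
\cR&=\{\zeta\in\R^3:(\zeta\times x)\cdot n(x)=0\text{ on }\partial\Omega\},\\
\cI&=\{a+(\zeta\times x)\cdot v+c|v|^2:a,c\in\R,\ \zeta\in\cR\}.
\end{align*}
Functions in $\cI$ are constant along trajectories. In particular, so is
$\mu_\varpi$ for $\varpi\in\cR$. As in \cite{KY}, we set
\[
m_\varpi=(2\pi)^{-3/2}e^{-|v-\varpi\times x|^2/2}=e^{-|\varpi\times x|^2/2}\mu_\varpi,
\qquad F=\mu_\varpi+\sqrt{m_\varpi}\,f,
\]
and we assume that $F_0$ has the mass, angular momentum and energy of
$\mu_\varpi$:
\begin{equation}\label{cons}
\int_{\Omega\times\R^3}f_0\sqrt{m_\varpi}\,\psi\,dx\,dv=0\qquad\text{for all }\psi\in\cI .
\end{equation}

\subsection{Main results}
Fix $\beta>\frac32$ and let $w_\varpi=(1+|v-\varpi\times x|^2)^\beta$.

\begin{theorem}\label{main}
Let $\Omega$ satisfy $(\mathcal A)$.

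$(1)$ Every solution of \eqref{BE}, \eqref{BC} of Maxwellian form
$\exp\{a(t,x)+b(t,x)\cdot v+c(t,x)|v|^2\}$, with locally integrable coefficients
and $c<0$, equals $\mu_\varpi$ for some constant $\varpi$ once density and
temperature are normalized. Unless $\Omega$ is a ball, $\varpi$ is parallel to
$e_3$.

$(2)$ Let $\varpi$ be parallel to $e_3$. There are $\delta,\lambda,C>0$ with the
following property. If $F_0=\mu_\varpi+\sqrt{m_\varpi}f_0\ge0$ satisfies
\eqref{cons} and $\|w_\varpi f_0\|_\infty\le\delta$, then \eqref{BE}, \eqref{BC}
has a global solution $F=\mu_\varpi+\sqrt{m_\varpi}f\ge0$ with
\[
\sup_{t\ge0}e^{\lambda t}\|w_\varpi f(t)\|_\infty\le C\|w_\varpi f_0\|_\infty .
\]
It is the only solution for which $w_\varpi f$ is bounded on bounded time
intervals. If $f_0$ is continuous off $\gamma_0$ and satisfies \eqref{BC}, then
$f$ is continuous on $[0,\infty)\times\{(\bar\Omega\times\R^3)\setminus\gamma_0\}$.
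\end{theorem}

\begin{remark}
(1) This is Theorem 1.2 of \cite{KY}, without the analyticity of $\xi$. Condition
\eqref{cons} is a standing assumption there, and it is necessary for convergence
to $\mu_\varpi$. We impose it only on the conserved components of angular
momentum.

(2) The proof of part (2) uses the symmetry only through $\varpi\in\cR$. With
$\varpi=0$ it applies to non-symmetric domains as well, a case due to
\cite{G,KL}. As in those papers, $\lambda$ is not explicit.

(3) Part (1) is also known from \cite{De}; see \cite{Do} for general domains.
\end{remark}

\subsection{Notations}
We write $\mu=\mu_\varpi$, $\langle v\rangle=(1+|v|^2)^{1/2}$ and
$w=\langle v\rangle^{2\beta}$. It is convenient to work with $\mu$ and $w$, which
are constant along trajectories, so we put
\[
F=\mu+\sqrt\mu\,g,\qquad g=e^{-|\varpi\times x|^2/4}f .
\]
Since $\Omega$ is bounded, $w|g|$ is comparable to $w_\varpi|f|$. The equation
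becomes
\begin{equation}\label{NL}
\partial_tg+v\cdot\nabla_xg+Lg=\Gamma(g,g),
\end{equation}
where $\Gamma=\Gamma_+-\Gamma_-$ and, suppressing $x$,
\begin{align*}
\Gamma_+(g,h)&=\iint B\sqrt{\mu(u)}\,g(v')h(u')\,d\omega\,du,&
\Gamma_-(g,h)&=g(v)\iint B\sqrt{\mu(u)}\,h(u)\,d\omega\,du,\\
K_+g&=\Gamma_+(g,\sqrt\mu)+\Gamma_+(\sqrt\mu,g),&
K_-g&=\Gamma_-(\sqrt\mu,g),\\
L&=\nu-K,\qquad K=K_+-K_-,&
\nu(x,v)&=\iint B\mu(u)\,d\omega\,du .
\end{align*}
The function $\nu$ is continuous, and
$0<\nu_0\le\nu_0\langle v\rangle^\gamma\le\nu\le C\langle v\rangle^\gamma$.
Functions on $D$ are extended by zero to $\gamma_0$. The operators above commute
with $R(x)$, so they act on functions on $D$.

We use everywhere defined Borel functions, and $\|\cdot\|_\infty$ denotes the
supremum unless stated otherwise. Let $\cB$ be the Banach space of Borel functions
on $D$ with $\|g\|=\|wg\|_\infty<\infty$. Let $\cB_T$ be the corresponding space
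on $[0,T]\times D$, with norm $\|\cdot\|_T$. The norm and inner product of
$L^2(D)$ are $\|\cdot\|_2$ and $(\cdot,\cdot)$. Note that $\nu/w\in L^2(D)$.
Condition \eqref{cons} says that $g_0$ belongs to
\[
\cB^0=\{g\in\cB:(g,\sqrt\mu\,\psi)=0\text{ for all }\psi\in\cI\}.
\]

\section{Preliminary}

We begin with the billiard flow. The first paragraph of the proof below is Guo's
velocity lemma \cite{G}.

\begin{lemma}\label{flow}
$(1)$ Each trajectory in $D$ is defined for all times and has finitely many
reflections in a bounded time interval. The flow $\Phi$ is continuous on
$\R\times D$ and preserves $dx\,dv$ and $|v|$.

$(2)$ If $(x,v)\in D$, $s\ne0$ and $X(s;x,v)\in\Omega$, then near $(s,x,v)$ the
map $(X,V)$ is the restriction of a $C^2$ map defined on an open subset of $\R^7$.
At fixed $s$,
\begin{equation}\label{symp}
\sum_i dV_i\wedge dX_i=\sum_i dv_i\wedge dx_i .
\end{equation}
\end{lemma}

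\begin{proof}
Reflections preserve $|v|$. Let $v\ne0$, $p(s)=\xi(X(s))\le0$ and
$\alpha=\dot p^2-2p\ddot p$. On a free flight,
$c_\xi|v|^2\le\ddot p\le C|v|^2$ and $|\dddot p|\le C|v|^3$. Hence
$|\dot\alpha|=2|p\dddot p|\le C|v|\alpha$. At the wall $\alpha=\dot p^2$, which is
unchanged by reflection, and $\alpha(0)>0$. By Gronwall's inequality, $|\dot p|$
has a positive lower bound at the reflections in any bounded time interval. Since
$\dot p$ changes sign between consecutive reflections and $\ddot p$ is bounded,
the reflections cannot accumulate.

All reflections are thus transversal. By the implicit function theorem, their
times $t_j$, positions $x_j$ and outgoing velocities $v_j$ are locally $C^2$
functions of $(x,v)$. This includes the case where $x\in\partial\Omega$ and $v$
points outward: then $t_1=0$, and $\xi(x+t_1v)=0$ defines $t_1$ on a full
neighborhood. The formula $X=x_j+(s-t_j)v_j$, $V=v_j$ for $t_j\le s\le t_{j+1}$
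gives the continuity of $\Phi$ and the regularity in (2).

For \eqref{symp} we may assume $s>0$, by time reversal. Let there be $J$
reflections before time $s$, and put $(t_0,x_0,v_0)=(0,x,v)$ and
$(t_{J+1},x_{J+1})=(s,X)$. Differentiating $x_{j+1}-x_j=(t_{j+1}-t_j)v_j$ and
using $|v_j|=|v|$, we get
\[
v_j\cdot(dx_{j+1}-dx_j)=|v|^2(dt_{j+1}-dt_j)+(t_{j+1}-t_j)\,v\cdot dv .
\]
For $1\le j\le J$ we have $(v_j-v_{j-1})\cdot dx_j=0$, because the first factor is
normal to the wall and the second is tangent. Summation over $0\le j\le J$
therefore gives
\[
V\cdot dX-v\cdot dx=s\,d\big(|v|^2/2\big),
\]
and \eqref{symp} is the exterior derivative of this identity.

Finally, the points that are reflected exactly at time $s$ form a null set: they
lie locally in sets $\{t_j=s\}$, and $v\cdot\nabla_xt_j=-1$. Apart from these
points and the boundary, the bijection $\Phi_s$ is a local diffeomorphism with
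Jacobian $1$, by \eqref{symp}. So it preserves $dx\,dv$.
\end{proof}

We use two classical properties of the collision operator \cite{CIP,Gl}. They hold
for each fixed $x$, because $\mu(x,\cdot)$ is a multiple of a translate of the
standard Maxwellian. For $g\in\cB$ and $\psi\in\operatorname{span}\{1,v,|v|^2\}$,
\begin{equation}\label{invariants}
\int_{\R^3}\sqrt\mu\,\psi\,Lg\,dv=\int_{\R^3}\sqrt\mu\,\psi\,\Gamma(g,g)\,dv=0 .
\end{equation}
Moreover, with respect to the inner product of $L^2(dv)$,\footnote{The kernel is
the same if $q_0$ vanishes for some angles. If $Lg=0$ and $\phi=g/\sqrt\mu$, then
on almost every collision sphere $\phi(v)+\phi(u)$ is fixed by convolution with a
zonal probability density. Such a convolution has eigenvalues less than $1$ on
nonconstant spherical harmonics. So $\phi(v)+\phi(u)$ is constant on the sphere,
that is, $\phi$ is a collision invariant.}
\begin{equation}\label{Lfacts}
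L\text{ is symmetric and nonnegative},\qquad
\ker L=\sqrt\mu\,\operatorname{span}\{1,v,|v|^2\}.
\end{equation}
The next lemma is a qualitative form of Grad's estimate \cite{Gr}.

\begin{lemma}\label{K}
The operators $K_\pm$ have kernels $\mathbf k_\pm(x,v;u)\ge0$. For each
$\ell\ge0$, the map
\[
(x,v)\longmapsto \mathbf k_\pm(x,v;\cdot)\,
\frac{\langle v\rangle^\ell}{\langle\,\cdot\,\rangle^\ell}\in L^1(\R^3)
\]
is continuous on $\bar\Omega\times\R^3$ and tends to zero as $|v|\to\infty$,
uniformly in $x$. In particular, $K_\pm$ are bounded for both $\|\cdot\|$ and
$\|\cdot\|_\infty$.
\end{lemma}

\begin{proof}
Write $v'=v+\eta$, $u'=v+y$ and $u=v+\eta+y$, where $y\perp\eta$. Then
$d\omega\,du$ becomes $2|\eta|^{-2}dy\,d\eta$, and
$B\le C|\eta|(|\eta|^2+|y|^2)^{(\gamma-1)/2}$. The measure $|\eta|^{-1}dy\,d\eta$
on orthogonal pairs is symmetric in $\eta$ and $y$. Exchanging them in the second
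term of $K_+$, we find
\begin{align*}
\mathbf k_+(x,v;v+\eta)&=\frac1{|\eta|}\int_{\eta^\perp}q_1(|\eta|,|y|)
\sqrt{\mu(x,v+y)\mu(x,v+\eta+y)}\,dy,\\
\mathbf k_-(x,v;v+\eta)&=c\,|\eta|^\gamma\sqrt{\mu(x,v)\mu(x,v+\eta)},
\end{align*}
with $0\le q_1\le C|y|^{\gamma-1}$. Both expressions are continuous in $(x,v)$ for
fixed $\eta\ne0$. With $\bar v=v-\varpi\times x$, the first square root is at most
$C\exp(-\frac18|\eta|^2-\frac12|\bar v+\frac\eta2+y|^2)$, and the second is the
case $y=0$. Since $\langle v\rangle\le C\langle\eta\rangle\langle v+\eta\rangle$,
it follows that
\[
\mathbf k_\pm(x,v;v+\eta)\frac{\langle v\rangle^\ell}{\langle v+\eta\rangle^\ell}
\le C\frac{\langle\eta\rangle^{\ell+2}}{|\eta|}
\exp\Big\{-\frac{|\eta|^2}8-\frac12\Big(\bar v\cdot\frac\eta{|\eta|}+\frac{|\eta|}2\Big)^2\Big\}.
\]
By dominated convergence, the left side is continuous in $(x,v)$ with values in
$L^1(d\eta)$. The integral of the right side depends only on $|\bar v|$, and it
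tends to zero as $|\bar v|\to\infty$. The lemma follows, since translations are
continuous in $L^1$.
\end{proof}

\begin{lemma}\label{Gamma}
For $g,h\in\cB$,
\[
w|\Gamma_\pm(g,h)|\le C\nu\|g\|\|h\|,\qquad
|\Gamma_\pm(g,h)|\le C\nu\|g\|_\infty\|h\|_\infty,\qquad
|\Gamma(g,g)|\le C\|g\|\|g\|_\infty .
\]
\end{lemma}

\begin{proof}
We have $\iint B\sqrt{\mu(u)}\,d\omega\,du\le C\nu$ and $w(v)\le w(v')w(u')$. This
gives the first two bounds. Each of the products $g(v')g(u')$ and $g(v)g(u)$ has a
factor evaluated at a speed of at least $|v|/\sqrt2$. So each is bounded by
$C\|g\|\|g\|_\infty/w(v)$, and the third bound follows from $\nu\le Cw$.
\end{proof}

\section{$L^2$ theory}

In this section and the next we study the linear equation
$\partial_tg+v\cdot\nabla_xg+Lg=0$. Put
$E(s,z)=\exp\{-\int_0^s\nu(\Phi_{-\tau}z)\,d\tau\}$ and
\[
Gg_0(t,z)=E(t,z)g_0(\Phi_{-t}z),\qquad
\cG q(t,z)=\int_0^tE(s,z)\,q(t-s,\Phi_{-s}z)\,ds .
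\]
Since $w$ is constant along trajectories and $\partial_sE=-\nu(\Phi_{-s}z)E$,
\begin{equation}\label{Gbounds}
\|Gg_0(t)\|\le e^{-\nu_0t}\|g_0\|,\qquad
\|\cG q\|_T\le\|q/\nu\|_T,\qquad
\|(\cG K)^jg\|_T\le\frac{(\|K\|T)^j}{j!}\|g\|_T .
\end{equation}
Thus $I-\cG K$ is invertible on $\cB_T$, with inverse $\sum_j(\cG K)^j$. The mild
form of the linear equation,
\begin{equation}\label{linear}
g=Gg_0+\cG Kg,
\end{equation}
therefore has a unique solution $g(t)=U(t)g_0$, and $\|g\|_T\le C_T\|g_0\|$. By
uniqueness, $U(t)$ is a semigroup. Equation \eqref{linear} is equivalent to
\begin{equation}\label{along}
g(t,\Phi_tz)=g_0(z)-\int_0^t(Lg)(s,\Phi_sz)\,ds .
\end{equation}
Recall that $\Phi$ preserves the measure and the functions $\sqrt\mu\,\psi$,
$\psi\in\cI$. Hence \eqref{along} and \eqref{invariants} show that $U(t)$ maps
$\cB^0$ into itself. Integrating $\frac d{dt}g(t,\Phi_tz)^2$ in $t$ and $z$ gives
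the energy identity
\begin{equation}\label{energy}
\|g_0\|_2^2-\|g(T)\|_2^2=2\int_0^T(Lg,g)\,dt\ge0 .
\end{equation}
The following is all that we need from the $L^2$ setting.

\begin{proposition}\label{weak}
Fix $T>0$. Let $g_k(t)=U(t)g_k(0)$, where $g_k(0)$ is bounded in $\cB^0$, and
suppose that $\int_0^T(Lg_k,g_k)\,dt\to0$. Then $g_k\rightharpoonup0$ weakly in
$L^2((0,T)\times D)$.
\end{proposition}

\begin{proof}
The sequences $g_k(0)$, $g_k$ and $Lg_k$ are bounded in $L^2$. Consider any
subsequence along which $g_k(0)\rightharpoonup g_0$ and $g_k\rightharpoonup g$.
We may take $g\in\cB_T$. For $\phi\in\cB_T$, the Cauchy--Schwarz inequality for
the nonnegative form of $L$ gives
\[
\Big|\int_0^T(g_k,L\phi)\,dt\Big|^2=\Big|\int_0^T(Lg_k,\phi)\,dt\Big|^2
\le\int_0^T(Lg_k,g_k)\,dt\int_0^T(L\phi,\phi)\,dt\longrightarrow0 .
\]
Hence $Lg_k\rightharpoonup0$ and $Lg=0$. By \eqref{Lfacts}, $g=\sqrt\mu\,\psi$
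with $\psi=a(t,x)+b(t,x)\cdot v+c(t,x)|v|^2$. Passing to the weak limit in
\eqref{along} gives $g(t,\Phi_tz)=g_0(z)$ almost everywhere, so $\psi$ is constant
along trajectories. By Lemma \ref{rigid} in the Appendix, $\psi\in\cI$, and then
$g_0=\sqrt\mu\,\psi$. Therefore
$\|g_0\|_2^2=\lim_k(g_k(0),\sqrt\mu\,\psi)=0$, and $g=0$.
\end{proof}

\section{$L^\infty$ decay theory}

Our goal is the following linear estimate.

\begin{theorem}\label{decay}
There are $C,\lambda>0$ such that $\|U(t)g_0\|\le Ce^{-\lambda t}\|g_0\|$ for all
$g_0\in\cB^0$ and $t\ge0$.
\end{theorem}

\subsection{The determinant of $\partial X/\partial v$}

\begin{lemma}\label{jacobian}
Let $(x,v)\in D$, and let $I\not\ni0$ be an open time interval on which
$X(s;x,v)\in\Omega$. Then $\det\partial_vX(s;x,v)$ has at most three zeros in $I$.
\end{lemma}

\begin{proof}
Fix $s_0\in I$, and put $A_0=\partial_vX(s_0;x,v)$ and $A_1=\partial_vV(s_0;x,v)$.
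Free flight gives
\[
\partial_vX(s;x,v)=A_0+(s-s_0)A_1,\qquad s\in I .
\]
Restricting \eqref{symp} to constant $x$ shows that $A_0^TA_1=A_1^TA_0$.
Consequently
\[
|(A_0+iA_1)\zeta|^2=|A_0\zeta|^2+|A_1\zeta|^2,\qquad\zeta\in\mathbb C^3 .
\]
The right side is positive for $\zeta\ne0$, because $\partial(X,V)/\partial(x,v)$
is invertible by \eqref{symp}. So the polynomial $\det(A_0+\tau A_1)$, of degree
at most three, is not zero at $\tau=i$.
\end{proof}

It follows that weak convergence survives restriction to the trajectories issuing
from a single point, even if that point moves.

\begin{lemma}\label{pullback}
Let $h_k$ be uniformly bounded Borel functions on $(0,t)\times D$ that tend to
zero weak-$*$ in $L^\infty$. Let $x_k\to x$ in $\bar\Omega$. Then
\[
H_k(s,v,u)=h_k\big(s,X(-s;x_k,v),u\big)
\]
tends to zero weak-$*$ in $L^\infty((0,t)\times\R^3\times\R^3)$.
\end{lemma}

\begin{proof}
Let $O$ be the set of $(s,v)\in(0,t)\times\R^3$ such that $(x,v)\in D$,
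$X(-s;x,v)\in\Omega$ and $\det\partial_vX(-s;x,v)\ne0$. It is open by Lemma
\ref{flow}, and it has full measure by Lemma \ref{jacobian} and Fubini's theorem.
By the inverse function theorem, each point of $O$ has a neighborhood $O'$ for
which
\[
\Psi(x',s,v)=(x',s,X(-s;x',v))
\]
is a diffeomorphism on $W\times O'$, with last component in $\Omega$. Here $W$ is
a neighborhood of $x$ in $\R^3$, and we use the extension of Lemma \ref{flow}(2)
if $x\in\partial\Omega$.

The $H_k$ are uniformly bounded. By density and a partition of unity, it is
therefore enough to test them against $\phi\in C_c(O'\times\R^3)$. Take
$\chi\in C_c(W)$ equal to $1$ near $x$. On the image of $\Psi$ define
\[
\tilde\phi\big(\Psi(x',s,v),u\big)=\frac{\chi(x')\phi(s,v,u)}{|\det\partial_vX(-s;x',v)|},
\]
and set $\tilde\phi=0$ elsewhere. This function is continuous with compact
support, so $\tilde\phi(x_k,\cdot)\to\tilde\phi(x,\cdot)$ in $L^1$. For large $k$,
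the substitution $y=X(-s;x_k,v)$ gives
\[
\int H_k\,\phi\,ds\,dv\,du=\int h_k(s,y,u)\,\tilde\phi(x_k,s,y,u)\,ds\,dy\,du
\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{compact}
If $g_k$ is bounded in $\cB_T$ and $g_k\rightharpoonup0$ weakly in
$L^2((0,T)\times D)$, then $\|(\cG K)^2g_k(T)\|\to0$.
\end{lemma}

\begin{proof}
Let $r_k=K\cG Kg_k$, which is bounded in $\cB_T$. It suffices to prove that
$\|r_k(t)\|\to0$ for each $t\in(0,T]$. Indeed, for any points $z_k\in D$,
dominated convergence then gives
\[
|w\,\cG r_k|(T,z_k)\le\int_0^T|wr_k|(T-s,\Phi_{-s}z_k)\,ds\longrightarrow0 .
\]

Fix $t$ and points $(x_k,v_k)\in D$. We must show that $(wr_k)(t,x_k,v_k)\to0$.
Passing to subsequences, we may assume that $x_k\to x\in\bar\Omega$, and that
$v_k$ either converges or tends to infinity. Put
$\kappa(x,v;u)=(\mathbf k_+-\mathbf k_-)(x,v;u)\,w(v)/w(u)$ and
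$h_k(s)=wg_k(t-s)$. The $h_k$ are uniformly bounded and tend to zero weak-$*$.
With $H_k$ as in Lemma \ref{pullback},
\[
(wr_k)(t,x_k,v_k)=\int_0^t\!\!\int_{\R^3}\!\int_{\R^3}
a_k(v)\,b_k(s,v,u)\,H_k(s,v,u)\,du\,dv\,ds,
\]
where
\[
a_k(v)=\kappa(x_k,v_k;v),\qquad
b_k(s,v,u)=E(s,x_k,v)\,\kappa\big(\Phi_{-s}(x_k,v);u\big).
\]
By Lemma \ref{K}, $a_k$ converges in $L^1(dv)$; the limit is zero if
$|v_k|\to\infty$. By Lemmas \ref{flow} and \ref{K}, $b_k(s,v,\cdot)$ is uniformly
bounded in $L^1(du)$. It converges in that space whenever $(x,v)\in D$ and
$X(-s;x,v)\in\Omega$, hence for almost every $(s,v)$. By dominated convergence,
$a_kb_k$ converges in $L^1(ds\,dv\,du)$. Since $H_k$ is bounded and tends to zero
weak-$*$, the integral tends to zero.
\end{proof}

\subsection{$L^\infty$ decay for $U(t)$}

\begin{proof}[Proof of Theorem \ref{decay}]
Choose $T$ such that $(1+\|K\|T)e^{-\nu_0T}\le\frac12$. We claim that there is
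$C_0>0$ such that
\begin{equation}\label{key}
\|U(T)g_0\|^2\le\tfrac12\|g_0\|^2+C_0\big(\|g_0\|_2^2-\|U(T)g_0\|_2^2\big),
\qquad g_0\in\cB^0 .
\end{equation}
If not, then by \eqref{energy} there are solutions $g_k$ with $g_k(0)\in\cB^0$,
$\|g_k(0)\|=1$ and
\[
\|g_k(T)\|^2>\frac12+k\int_0^T(Lg_k,g_k)\,dt .
\]
The left side is bounded, so the integral tends to zero. By Proposition
\ref{weak}, $g_k\rightharpoonup0$. Iterating \eqref{linear} once, we have
\[
g_k=Gg_k(0)+\cG KGg_k(0)+(\cG K)^2g_k .
\]
At time $T$ the first two terms together have norm at most
$(1+\|K\|T)e^{-\nu_0T}\le\frac12$. The third tends to zero by Lemma
\ref{compact}. This contradicts $\|g_k(T)\|^2>\frac12$ and proves \eqref{key}.

Let $\mathcal E(g)=\|g\|^2+C_0\|g\|_2^2$. Then
$\|g\|^2\le\mathcal E(g)\le C_1\|g\|^2$, and \eqref{key} gives
\[
\mathcal E(U(T)g_0)\le\mathcal E(g_0)-\tfrac12\|g_0\|^2
\le\Big(1-\frac1{2C_1}\Big)\mathcal E(g_0).
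\]
The theorem follows from the semigroup property and the boundedness of $U(t)$ on
$[0,T]$.
\end{proof}

\section{Nonlinear exponential decay}

We now prove Theorem \ref{main}(2). After a change on a null set, we may assume
that $g_0\in\cB^0$, $\|g_0\|\le C\delta$ and $F_0\ge0$ everywhere. No change is
needed for continuous data. The mild form \eqref{mild} is equivalent to
\begin{equation}\label{NLmild}
g=Gg_0+\cG\{Kg+\Gamma(g,g)\}.
\end{equation}

\smallskip\noindent\textbf{Existence and decay.}
By Theorem \ref{decay}, we can fix $T$ such that $U(T)$ has norm at most $\frac14$
on $\cB^0$. On $[0,T]$, equation \eqref{NLmild} reads
\[
g=U(\cdot)g_0+N(g,g),\qquad N=(I-\cG K)^{-1}\cG\,\Gamma .
\]
By \eqref{Gbounds} and Lemma \ref{Gamma}, $N$ is a bounded bilinear map on
$\cB_T$. For small $\delta$, the contraction principle gives a solution with
\[
\|g\|_T\le C\|g_0\|,\qquad
\|g(T)\|\le\tfrac14\|g_0\|+C\|g_0\|^2\le\tfrac12\|g_0\| .
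\]
As in the linear case, \eqref{invariants} implies $g(T)\in\cB^0$. We can therefore
repeat the construction on $[T,2T]$, $[2T,3T]$, and so on. This yields a global
solution with $\|g(t)\|\le C\,2^{-t/T}\|g_0\|$.

\smallskip\noindent\textbf{Continuity.}
Suppose that $g_0$ is continuous on $D$. Then $Gg_0$ is continuous on
$[0,T]\times D$ by Lemma \ref{flow}. If $g,h\in\cB_T$ are continuous, then $Kg$
and $\Gamma(g,h)$ are continuous on $[0,T]\times\Omega\times\R^3$: take $u-v$ as
the integration variable and use dominated convergence. A trajectory lies in
$\Omega$ at all but finitely many times in $[-T,0]$. So dominated convergence also
shows that $\cG Kg$ and $\cG\Gamma(g,h)$ are continuous on $[0,T]\times D$. The
series for $(I-\cG K)^{-1}$ and the contraction argument thus stay in the closed
subspace of continuous functions, and $g$ is continuous.

\smallskip\noindent\textbf{Positivity and uniqueness.}
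Both follow from one remark. Let $d$ be bounded on a time interval $[0,T']$, put
$M(t)=\sup_{s\le t}\|d(s)\|_\infty$, and suppose that for some constant $C'$
\begin{equation}\label{gron}
|d(t,z)|\le\int_0^tE(s,z)^{1/2}\Big\{C'+\tfrac14\nu(\Phi_{-s}z)\Big\}M(t-s)\,ds .
\end{equation}
Since $\int_0^tE^{1/2}\nu(\Phi_{-s}z)\,ds\le2$, we get
$M(t)\le C'\int_0^tM(s)\,ds+\frac12M(t)$. Hence $d=0$ by Gronwall's inequality.

For positivity, let $\varphi=F/\sqrt\mu=\sqrt\mu+g$ and
$d=\max\{-\varphi,0\}\le|g|$. Along trajectories,
\[
\frac{d\varphi}{dt}+\nu_F\varphi=\Gamma_+(\varphi,\varphi),\qquad
\nu_F=\iint BF(u)\,d\omega\,du\ge(1-C\|g\|)\nu\ge\frac\nu2 .
\]
We have $-\varphi(v')\varphi(u')\le d(v')|\varphi(u')|+|\varphi(v')|d(u')$. By
Lemmas \ref{K} and \ref{Gamma}, for small $\delta$,
\[
-\Gamma_+(\varphi,\varphi)\le K_+d+\Gamma_+(d,|g|)+\Gamma_+(|g|,d)
\le\big(C+\tfrac14\nu\big)\|d\|_\infty .
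\]
As $\varphi(0)\ge0$, integration gives \eqref{gron}. So $F\ge0$.

For uniqueness, let $\tilde g$ be another solution with $w\tilde g$ bounded on
$[0,T']$, and put $d=\tilde g-g$. Then
\[
d=\cG\{Kd+\Gamma(d,g)+\Gamma(g,d)+\Gamma(d,d)\}.
\]
By Lemmas \ref{K} and \ref{Gamma}, the expression in braces is at most
$(C+C\|d\|+\frac14\nu)\|d\|_\infty$ in absolute value. Thus \eqref{gron} holds and
$d=0$. If $\tilde g$ solves the equation only almost everywhere, the same argument
applies with essential suprema, because $\Phi$ preserves the measure. This
completes the proof of Theorem \ref{main}(2).\qed

\appendix
\section{Proof of Theorem \ref{main} (1)}

The following lemma was also used in Proposition \ref{weak}. Its proof relies only
on Lemma \ref{flow}. The system \eqref{macro} is classical; see \cite{De,G}.

\begin{lemma}\label{rigid}
Let $\psi=a(t,x)+b(t,x)\cdot v+c(t,x)|v|^2$, with $a,b,c$ locally integrable on
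$(0,T)\times\Omega$. If $\psi(t,\Phi_tz)$ agrees almost everywhere with a function
of $z$ alone, then $\psi$ agrees almost everywhere with an element of $\cI$.
\end{lemma}

\begin{proof}
Since $\Phi$ preserves the measure, $(\partial_t+v\cdot\nabla_x)\psi=0$ in
distributions on $(0,T)\times\Omega\times\R^3$. Comparing powers of $v$, we obtain
\begin{equation}\label{macro}
\partial_ta=0,\qquad\partial_tb+\nabla a=0,\qquad
S_{ij}:=\tfrac12(\partial_ib_j+\partial_jb_i)=-\delta_{ij}\partial_tc,\qquad\nabla c=0 .
\end{equation}
As $S$ does not depend on $x$, we have
$\partial_i\partial_jb_l=\partial_iS_{jl}+\partial_jS_{il}-\partial_lS_{ij}=0$.
The system then gives $\nabla^3a=0$, $\partial_t^2b=0$ and $\partial_t^3c=0$. So
$a,b,c$ are polynomials in $(t,x)$.

By continuity, the identity $\psi(t,\Phi_tz)=\psi(t',\Phi_{t'}z)$ now holds
whenever both positions lie in $\Omega$. Letting $t$ and $t'$ approach a
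reflection time from opposite sides, we find that $\psi$ satisfies \eqref{BC}.
That is, $b\cdot n=0$ on $\partial\Omega$. Hence
\[
0=\int_\Omega\operatorname{div}b\,dx=-3|\Omega|\,\partial_tc,
\]
so $c$ is constant and $S=0$. Now $\partial_tb$ is divergence-free and tangent to
the wall, which gives
\[
\int_\Omega|\nabla a|^2dx=-\int_\Omega\nabla a\cdot\partial_tb\,dx=0 .
\]
Thus $a$ is constant, and $b=\zeta\times x+b_1$ with constant vectors $\zeta$ and
$b_1$. Since the origin is the centroid, \eqref{mean} gives $b_1=0$. Finally,
$b\cdot n=0$ means that $\zeta\in\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(1)$]
If $F=e^\psi$ is a Maxwellian solution, then $Q(F,F)=0$, so $\psi$ is constant
along trajectories. By Lemma \ref{rigid},
$F=\exp\{a+(\zeta\times x)\cdot v+c|v|^2\}$ with constants $a\in\R$, $c<0$ and
$\zeta\in\cR$. Rescaling $v$ and multiplying by a constant gives \eqref{RLM} with
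$\varpi=\zeta/\sqrt{-2c}$.

Suppose that $\zeta$ is not parallel to $e_3$. The vector fields $e_3\times x$ and
$\zeta\times x$ are tangent to $\partial\Omega$. So is their Lie bracket, which is
$(e_3\times\zeta)\times x$ up to sign. Hence $\cR=\R^3$, that is,
$x\times n(x)=0$ on $\partial\Omega$. Then $|x|$ is constant on the connected
surface $\partial\Omega$, and $\Omega$ is a ball.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Arnol'd, V. I.: Characteristic class entering in quantization
conditions. Funct. Anal. Appl. {\bf 1} (1967), 1--13.

\bibitem{BCMT} Bernou, A., Carrapatoso, K., Mischler, S., Tristani, I.:
Hypocoercivity for kinetic linear equations in bounded domains with general
Maxwell boundary condition. Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire
{\bf 40} (2023), 287--338.

\bibitem{CIP} Cercignani, C., Illner, R., Pulvirenti, M.: The Mathematical Theory
of Dilute Gases. Springer, New York, 1994.

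\bibitem{CK} Chen, H., Kim, C.: Macroscopic estimate of the linear Boltzmann and
Landau equations with specular reflection boundary. arXiv:2307.11693.

\bibitem{De} Desvillettes, L.: Convergence to equilibrium in large time for
Boltzmann and B.G.K. equations. Arch. Rational Mech. Anal. {\bf 110} (1990),
73--91.

\bibitem{Do} Dolmaire, T.: On the local Maxwellians solving the Boltzmann equation
with boundary condition. Rend. Lincei Mat. Appl. {\bf 36} (2025), 725--761.

\bibitem{Gl} Glassey, R. T.: The Cauchy Problem in Kinetic Theory. SIAM,
Philadelphia, 1996.

\bibitem{Gr} Grad, H.: Asymptotic theory of the Boltzmann equation, II. In:
Rarefied Gas Dynamics, Vol. I, Academic Press, New York, 1963, 26--59.

\bibitem{G} Guo, Y.: Decay and continuity of the Boltzmann equation in bounded
domains. Arch. Ration. Mech. Anal. {\bf 197} (2010), 713--809.

\bibitem{HL} Han-Kwan, D., L\'eautaud, M.: Geometric analysis of the linear
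Boltzmann equation I. Trend to equilibrium. Ann. PDE {\bf 1} (2015), Art. 3.

\bibitem{KL} Kim, C., Lee, D.: The Boltzmann equation with specular boundary
condition in convex domains. Comm. Pure Appl. Math. {\bf 71} (2018), 411--504.

\bibitem{KL2} Kim, C., Lee, D.: Decay of the Boltzmann equation with the specular
boundary condition in non-convex cylindrical domains. Arch. Ration. Mech. Anal.
{\bf 230} (2018), 49--123.

\bibitem{KY} Kim, C., Yun, S.-B.: The Boltzmann equation near a rotational local
Maxwellian. SIAM J. Math. Anal. {\bf 44} (2012), 2560--2598; arXiv:1110.0042.

\bibitem{KKL} Ko, G., Kim, C., Lee, D.: Dynamical billiard and a long-time
behavior of the Boltzmann equation in general 3D toroidal domains. Tunis. J. Math.
{\bf 7} (2025), 229--338.

\bibitem{M} Milnor, J.: Morse Theory. Princeton University Press, Princeton, 1963.

\bibitem{SA} Shizuta, Y., Asano, K.: Global solutions of the Boltzmann equation in
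a bounded convex domain. Proc. Japan Acad. Ser. A {\bf 53} (1977), 3--5.

\bibitem{T} Tabachnikov, S.: Geometry and Billiards. American Mathematical
Society, Providence, 2005.

\bibitem{U} Ukai, S.: On the existence of global solutions of mixed problem for
non-linear Boltzmann equation. Proc. Japan Acad. {\bf 50} (1974), 179--184.

\bibitem{V} Vidav, I.: Spectra of perturbed semigroups with applications to
transport theory. J. Math. Anal. Appl. {\bf 30} (1970), 264--279.

\end{thebibliography}

\end{document}
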